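\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\C{\mathbb C}
\def\N{\mathbb N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[A connectedness theorem for escaping sets]{An elementary proof of a
connectedness theorem for escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\it Abstract.} Rippon and Stallard proved that the escaping set of a
transcendental entire function is connected if it contains the boundary of a
bounded domain that meets the Julia set. We give a short proof of their
theorem which uses no result from iteration theory, not even the blowing up
property of the Julia set. Connectedness is obtained by removing the
discontinuities of a two-valued function from a line segment in finitely many
steps.

\section{Introduction}

Throughout, $f$ is a transcendental entire function and $f^n$, $n\ge 0$, are
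its iterates. The {\it Julia set} $J(f)$ consists of the points that have no
neighbourhood in which these iterates form a normal family, and the
{\it escaping set} is
\[
 I(f)=\{z\in\C: f^n(z)\to\infty \mbox{ as } n\to\infty\}.
\]
For background on these sets, see the surveys [\ref{Berg}] and [\ref{BR}].

Eremenko [\ref{E}] showed that $I(f)$ is never empty and that its boundary is
$J(f)$. His conjecture that every component of $I(f)$ is unbounded has been
disproved by Mart\'i-Pete, Rempe and Waterman; see [\ref{MRW}]. It does hold,
however, when $I(f)$ is connected, and the following theorem of Rippon and
Stallard [\ref{RS09}, Theorem~2] shows that this is so for many functions.
For a bounded domain $W$, we write $\widetilde W$ for the set obtained by
adding to $W$ all the bounded components of $\C\setminus W$. A set
{\it surrounds} a point if that point lies in a bounded component of its
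complement.

\begin{theorem}
Let $f$ be a transcendental entire function, and let $U$ be a bounded domain
which meets $J(f)$ and whose boundary lies in $I(f)$. Put
$\alpha_n=\partial\widetilde{f^n(U)}$. Then

{\rm (a)} every $\alpha_n$ lies in $I(f)$,
$\operatorname{dist}(0,\alpha_n)\to\infty$, and $\alpha_n$ surrounds $0$ for
all large $n$;

{\rm (b)} $I(f)$ is connected.
\end{theorem}

In later terminology, the conclusion says that $I(f)$ is a
{\it spider's web}; see [\ref{Six}, Theorem~1.5] and [\ref{BR}, Section~7.4].

In [\ref{RS09}], part~(a) is deduced from the blowing up property of $J(f)$.
The usual proof of that property relies on Baker's theorem [\ref{B68}] that
repelling periodic points are dense in $J(f)$. The proof of part~(b) in
[\ref{RS09}] uses the structure of the fast escaping set and a theorem on
multiply connected Fatou components.

The simplest earlier proof that we know of is a second one by Rippon and
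Stallard [\ref{RS11}, Theorem~4.2], which was prompted by an unpublished note
of Baker. It also takes part~(a) from the blowing up property. For part~(b),
a separation of $I(f)$ is first reduced to one in which one side is a bounded
simply connected domain. This step is only indicated there, and it rests on
the separation theory of the plane, which is needed to find an unbounded
boundary component between two unbounded sides; compare
[\ref{R}, Lemma~3.1]. The images of the bounded domain are then compared with
the sets $\alpha_m$, which their boundaries cannot meet.

The proof in Section~2 needs neither the blowing up property nor this
reduction. For part~(a), Montel's theorem gives one large circle in one image
of $U$, and the rest follows because consecutive integers are coprime. For
part~(b), we enclose each non-escaping point in a domain whose boundary is a
connected subset of $I(f)$ and which omits two given escaping points. A
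separation can be erased inside any such domain, and finitely many erasures
clear the segment between the two points. The only tools are Montel's
theorem, the open mapping and maximum principles, and the connectedness of
the outer boundary of a bounded domain. Both earlier proofs depend on these
as well.

{\it Remark.} The idea that the sets $\alpha_m$ are barriers between escaping
and non-escaping orbits comes from [\ref{RS11}]. Enclosing one point at a
time is also the basis of the characterisation of spiders' webs by Evdoridou
and Rempe-Gillen [\ref{ER}], in which connectedness is a hypothesis.
Lemma~2.1 below is a classical type of application of Montel's theorem. It is
related to Bohr's theorem on circles in the image of a disc, which
Dom\'inguez [\ref{D}] used together with outer boundaries to construct
escaping points.

\section{Proof of Theorem~1}

We first record two standard facts about a bounded domain $W$. Since $f^n$ is
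an open map and $\overline W$ is compact,
\begin{equation}\label{open}
 \partial f^n(W)\subset f^n(\partial W).
\end{equation}
Also, $\widetilde W$ is a bounded domain, and
\begin{equation}\label{outer}
 \partial\widetilde W \mbox{ is a connected subset of } \partial W.
\end{equation}
Indeed, each component of $\C\setminus W$ is closed and has non-empty
boundary contained in $\partial W$. So $\widetilde W$, the complement of the
unbounded component, is a bounded simply connected domain with
$\partial\widetilde W\subset\partial W$. If $\phi$ maps the unit disc
conformally onto $\widetilde W$, then $\partial\widetilde W$ is the
intersection of the nested continua $\overline{\phi(\{z:r<|z|<1\})}$, $0<r<1$,
and hence is connected.

The hypothesis on $J(f)$ enters only through the following lemma.

\begin{lemma}
Let $U$ be a domain that meets $J(f)$, and let $R>0$. Then, for some
$p\ge1$, the set $f^p(U)$ contains one of the circles $\{z:|z|=R\}$ and
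$\{z:|z|=2R\}$.
\end{lemma}

\begin{proof}
Otherwise each $f^n$, $n\ge1$, omits in $U$ two values $u_n$ and $v_n$ with
$|u_n|=R$ and $|v_n|=2R$. The functions $g_n=(f^n-u_n)/(v_n-u_n)$ then omit
$0$ and $1$ in $U$, so they form a normal family there by Montel's theorem.
Since $|u_n|=R\le|v_n-u_n|\le 3R$, so do the functions
$f^n=u_n+(v_n-u_n)g_n$. This is impossible because $U$ meets $J(f)$.
\end{proof}

The second lemma is a test for connectedness, and involves no dynamics.

\begin{lemma}
Let $X\subset\C$. Suppose that, whenever $a,b\in X$ and $w\in\C\setminus X$,
there is an open set $V$, containing $w$ but neither $a$ nor $b$, such that
$\partial V$ is a connected subset of $X$. Then $X$ is connected.
\end{lemma}

\begin{proof}
If not, then $X$ is covered by two disjoint open subsets of $\C$, both of
which meet $X$. Let $\chi:\C\to\{0,1\}$ be the characteristic function of one
of them, and take $a,b\in X$ with $\chi(a)\ne\chi(b)$. The discontinuities of
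$\chi$ form a closed set disjoint from $X$. By compactness, those on the
segment $[a,b]$ are covered by finitely many sets $V_1,\ldots,V_k$ as in the
hypothesis.

Since $\partial V_1$ is a connected subset of $X$, the function $\chi$ has a
constant value $c$ in a neighbourhood of $\partial V_1$. Redefine $\chi$ to
be $c$ throughout $V_1$. This removes all discontinuities in $V_1$, creates
no new ones, and changes neither $\chi(a)$ nor $\chi(b)$. We can therefore do
the same for $V_2,\ldots,V_k$ in turn. The resulting function is continuous
on $[a,b]$ and takes exactly two values there, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~1]
(a) By \eqref{open} and \eqref{outer}, we have
$\alpha_n\subset f^n(\partial U)\subset I(f)$. For $n\ge0$, let $C_n$ be the
unbounded component of $\C\setminus f^n(U)$, so that
$\widetilde{f^n(U)}=\C\setminus C_n$.

By Lemma~2.1, there are an open disc $D\supset U\cup f(U)$ and $p\ge1$ such
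that $\partial D\subset f^p(U)$. Then $\partial f^n(D)\subset f^{n+p}(U)$, by
\eqref{open}. Thus the unbounded connected set $C_{n+p}$ misses the boundary
of the bounded set $f^n(D)$, and so it misses $f^n(D)$ itself. Since
$f^n(D)\supset f^n(U)\cup f^{n+1}(U)$, it follows that
\[
 C_{n+p}\subset C_n\cap C_{n+1},\quad\mbox{for } n\ge0.
\]
So $C_m$ contains both $C_{m+p}$ and $C_{m+p-1}$, for each $m\ge1$. Every
integer $k\ge p^2$ is a sum of terms equal to $p$ or $p-1$, because we can
write $k=jp-i$ with $0\le i<p\le j$. Hence
\begin{equation}\label{nested}
 C_n\subset C_m,\quad\mbox{for } m\ge1,\; n\ge m+p^2.
\end{equation}
Now let $R>0$. By Lemma~2.1, some $C_m$, $m\ge1$, misses a circle about $0$
of radius at least $R$, and so lies outside it. Therefore, by \eqref{nested},
\begin{equation}\label{exhaust}
 \{z:|z|\le R\}\subset\widetilde{f^n(U)},\quad\mbox{for all large } n.
\end{equation}
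For these $n$, the set $\alpha_n$ surrounds $0$ and
$\operatorname{dist}(0,\alpha_n)\ge R$. This proves part~(a).

(b) We apply Lemma~2.2 with $X=I(f)$. Let $a,b\in I(f)$ and $w\notin I(f)$.
The orbit of $w$ has a bounded subsequence so, by \eqref{exhaust}, one of the
domains $G=\widetilde{f^m(U)}$ contains $w$ and also contains $f^n(w)$ for
infinitely many $n$. Put $M=\sup_{z\in G}|z|$, and fix $n$ such that
\[
 f^n(w)\in G,\quad |f^n(a)|>M \quad\mbox{and}\quad |f^n(b)|>M.
\]
Let $W$ be the component of $G\cap f^{-n}(G)$ that contains $w$, and let
$V=\widetilde W$. By \eqref{outer}, the set $\partial V$ is connected and
\[
 \partial V\subset\partial W\subset\alpha_m\cup f^{-n}(\alpha_m)\subset I(f).
\]
Finally, $|f^n|\le M$ on $\partial W$, and hence in $V$ by the maximum
principle. So $V$ contains $w$ but neither $a$ nor $b$, and Lemma~2.2 shows
that $I(f)$ is connected.
\end{proof}

\section*{References}
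\begin{enumerate}

\item\label{B68} I.N. Baker. Repulsive fixpoints of entire functions.
{\it Math. Z., 104 (1968), 252--256.}

\item\label{Berg} W. Bergweiler. Iteration of meromorphic functions.
{\it Bull. Am. Math. Soc., New Ser., 29 (1993), 151--188.}

\item\label{BR} W. Bergweiler and L. Rempe. The escaping set in
transcendental dynamics. {\it arXiv:2507.11370.}

\item\label{D} P. Dom\'inguez. Dynamics of transcendental meromorphic
functions. {\it Ann. Acad. Sci. Fenn. Math., 23 (1998), 225--250.}

\item\label{E} A.E. Eremenko. On the iteration of entire functions.
{\it Dynamical systems and ergodic theory,} Banach Cent. Publ. 23
(Polish Scientific Publishers, Warsaw, 1989), 339--345.

\item\label{ER} V. Evdoridou and L. Rempe-Gillen. Non-escaping endpoints do
not explode. {\it Bull. Lond. Math. Soc., 50 (2018), 916--932.}

\item\label{MRW} D. Mart\'i-Pete, L. Rempe and J. Waterman. A counterexample
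to Eremenko's conjecture. {\it arXiv:2609.21977.}

\item\label{R} L. Rempe. Connected escaping sets of exponential maps.
{\it Ann. Acad. Sci. Fenn. Math., 36 (2011), 71--80.}

\item\label{RS09} P.J. Rippon and G.M. Stallard. Escaping points of entire
functions of small growth. {\it Math. Z., 261 (2009), 557--570.}

\item\label{RS11} P.J. Rippon and G.M. Stallard. Boundaries of escaping Fatou
components. {\it Proc. Am. Math. Soc., 139 (2011), 2807--2820.}

\item\label{Six} D.J. Sixsmith. Dynamical sets whose union with infinity is
connected. {\it arXiv:1712.08375.}

\end{enumerate}

\end{document}
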